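\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{mathtools,amssymb,fullpage,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{mainthm}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
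\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\br}[2]{\{{#1}{}_\la{#2}\}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Harr}{Harr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Classification of W-algebras of coset type via anomaly cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the deformable W-algebras whose classical limit is a ring of differential polynomial invariants of a reductive group, with a bracket whose leading term is nondegenerate. This is the non-freely generated class found by de Boer, Feh\'er and Honecker in their study of cosets and orbifolds. Each such algebra is a BRST reduction of the Drinfeld--Sokolov algebra of a quadratic Lie superalgebra, tensored with free fields of weight $1/2$. For a finite group it is an orbifold. In the semisimple case, we also show that a classical algebra can be quantized if and only if an explicit one-loop anomaly extends to an invariant form.
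\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{deformable W-algebra} is a family of vertex algebras with fixed generating fields, whose structure constants vary with a parameter. The problem of classifying them goes back to Bowcock and Watts \cite{BW92}. When the classical limit is freely generated, they attached to it a finite dimensional Lie algebra with an $\fsl_2$-embedding (see also \cite{FOT93}). They noticed that some deformable W-algebras have no such limit, and suggested automorphisms as a way to classify those. De Boer, Feh\'er and Honecker \cite{BFH94} then identified a second class, containing cosets and orbifolds. Here the classical limit is a ring of invariant differential polynomials, with infinitely many generators and relations. To our knowledge, the classification problem has remained open for this class.

The closest results are of three kinds. Creutzig and Linshaw \cite{CL19,CL22} showed that cosets degenerate at large level to orbifolds of generalized free fields. Our question is the converse. Algebras of several particular generating types have been classified by solving the Jacobi identities \cite{Lin21,KL19,CKL26}. Finally, deformations have been studied cohomologically for freely generated vertex algebras \cite{KQ24}, and for arc spaces of smooth symplectic varieties and boundary Virasoro minimal models \cite{Bou20,BN26}.

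Our method has a parallel in a different problem. Yano \cite{Yano} recently obtained the Wakimoto realization from an anomaly computation, which rests on two ideas. First, the fields are paired off against most of the symmetry, so that Shapiro's lemma reduces the obstruction complex to the cohomology of a stabilizer. Second, the surviving anomaly is a wheel with two vertices, and it can be compensated by giving a classically null field a two-point function of order $\hbar$ \cite[\S\S4.1--4.3]{Yano}. We apply the first idea to the action of a W-algebra on its own phase space, and the second resembles the BRST anomaly cancellation used to construct the universal family. Our arguments are algebraic and do not depend on the results of \cite{Yano}.

\subsection*{Main results}

Let $E$ be a finite dimensional superspace of fields of weights $\Delta\in\frac12\mathbb{Z}_{>0}$, with a nondegenerate constant bracket $\br ab=\eta(a,b)\la^{2\Delta-1}$. Let $K$ be a reductive group of isometries of $E$, with Lie algebra $\fk$, and put
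\[
 P=\Sym(\C[\pa]\otimes E)^K .
\]
From $(E,K)$ we build a quadratic Lie superalgebra $\fd^\circ=\fk\oplus\fg\oplus\fk^*$ with an action of $K\times SL_2$, and the \emph{anomaly}
\begin{equation}\label{eq:kappa}
 \kappa(\xi,\zeta)=-\tr_{\fk}(\ad\xi\,\ad\zeta)-\sum_\Delta(\Delta-1)\tr_{E_\Delta}(\xi\zeta)\qquad(\xi,\zeta\in\fk).
\end{equation}
A deformation $\fd\supset\fk$ of $\fd^\circ$ is \emph{anomaly-free} if its form restricts to $\hbar\kappa$ on $\fk$. It then has a BRST reduction $V(\fd)$.

\begin{mainthm}[Theorem \ref{thm:main}, Proposition \ref{prop:unique}]
For every $\hbar\in\ep\C[[\ep]]$, the map $\fd\mapsto V(\fd)$ is a bijection from equivalence classes of anomaly-free deformations of $\fd^\circ$ to isomorphism classes of deformations of $P$ as an $\hbar$-vertex algebra over $\C[[\ep]]$.
\end{mainthm}

A \emph{nondegenerate classical W-algebra on $P$} is a weight-graded Poisson vertex structure on the differential algebra $P$ whose term of lowest polynomial degree is the bracket above.

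\begin{mainthm}[Theorems \ref{thm:classical} and \ref{thm:quantum}]
Every nondegenerate classical W-algebra on $P$ is the classical reduction $\cP(\fd)$ of a complex quadratic Lie superalgebra in which $\fk$ is isotropic. Every quantization of it becomes isomorphic, over some $\C((\hbar^{1/N}))$, to a relative BRST cohomology
\[
 H^{\infty/2}\bigl(\widehat{\fk},K;\ \cW(\fd')\otimes\cF(E_{1/2})\bigr).
\]
Here $\cW(\fd')$ is the Drinfeld--Sokolov algebra of a quadratic Lie superalgebra and $\cF(E_{1/2})$ is the free field algebra on $E_{1/2}$. For finite $K$ this is the orbifold $(\cW(\fd')\otimes\cF(E_{1/2}))^K$.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:anomaly}]
If $\fd$ is a semisimple Lie algebra, then $\cP(\fd)$ has a quantization if and only if $\kappa$ is the restriction of an invariant symmetric form on $\fd$.
\end{mainthm}

The trivial group is allowed, but the difficulties come from $K\ne1$. The product of $P$ may then deform, a bracket on $P$ need not come from a bracket on $E$, and there is an anomaly. We do not treat degenerate leading terms, or families without a classical limit.

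\subsection*{Organization}

In \S\ref{s2}, we determine the deformations of the product of $P$ and all brackets on $P$. In \S\ref{s3}, we construct $V(\fd)$. The core of the note is \S\ref{s4}, where we compute the obstruction complex and prove Theorem 1. In \S\ref{s5}, we deduce Theorems 2 and 3 and give examples.

\subsection*{Notations and terminology}
\begin{itemize}
\item Vector spaces are complex superspaces. Formulas are written for even elements, Koszul signs are understood, and $\tr$ is the supertrace.
\item We put $R=\C[[\ep]]$, $R_n=R/\ep^nR$ and $F=\C((\ep))$.
\item \emph{Weight} means conformal weight, and \emph{degree} means polynomial degree.
\item A Lie superalgebra is \emph{quadratic} if it carries a nondegenerate even invariant symmetric form.
\item Reductive groups need not be connected. We write $e,h,f$ for the standard basis of $\fsl_2$.
\end{itemize}

\section{Vertex algebras and rings of invariants}\label{s2}

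This section contains the commutative algebra that we need. Its goals are Corollary \ref{cor:rigid} and Proposition \ref{prop:cochains}.

\subsection{$\hbar$-vertex algebras}

Let $S$ be a commutative $\C$-algebra and $\hbar\in S$.

\begin{dfn}
An \emph{almost $\hbar$-vertex algebra} is a weight-graded $S[\pa]$-module with a unital product of weight $0$ and a $\la$-bracket of weight $-1$, where $\pa$ and $\la$ have weight $1$, such that:
\begin{enumerate}[label=(V\arabic*)]
\item $\pa$ is a derivation of the product, $\br{\pa a}b=-\la\br ab$, and $\br ab=-\{b_{-\la-\pa}a\}$;
\item $ab-ba=\hbar\int_{-\pa}^0\br ab\,d\la$, and\\ $(ab)c-a(bc)=\hbar\bigl(\int_0^\pa d\la\,a\bigr)\br bc+\hbar\bigl(\int_0^\pa d\la\,b\bigr)\br ac$;
\item $\br a{bc}=\br ab\,c+b\br ac+\hbar\int_0^\la\{\br ab_\mu c\}\,d\mu$.
\end{enumerate}
It is an \emph{$\hbar$-vertex algebra} if the \emph{Jacobiator} $\br a{\{b_\mu c\}}-\{b_\mu\br ac\}-\{\br ab_{\la+\mu}c\}$ vanishes.
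\end{dfn}

For $\hbar=0$ this is a Poisson vertex algebra. For invertible $\hbar$ it is a vertex algebra with $[a_\la b]=\hbar\br ab$, by \cite{BK03}.

Let $L=S[\pa]X\oplus S1$ be a Lie conformal algebra, where $X$ is a weight-graded space and $1$ is central. Multiply its bracket by a variable $u$ and form the enveloping vertex algebra. Symmetrization identifies it with $S[u]\otimes\Sym(\C[\pa]X)$. Dividing its bracket by $u$ and putting $u=\hbar$ gives the \emph{enveloping $\hbar$-vertex algebra}. This construction tolerates a small failure of the Jacobi identity.

\begin{lem}\label{lem:envelope}
Let $S=R_{n+1}$ with $n\ge1$, and $\hbar\in\ep S$. Assume only that the Jacobiator of $L$ has the form $\ep^n\omega$. Then the enveloping algebra over $R_n$ lifts naturally to an almost $\hbar$-vertex algebra over $R_{n+1}$, with Jacobiator $\ep^n\omega$. Adding $\ep^n\nu$ to the bracket of $L$ leaves the product unchanged and adds $\ep^n\nu$ to the bracket. Here $\omega$ and $\nu$ are extended by the Leibniz rule.
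\end{lem}

\begin{proof}
Over $S[u]/(u^2\ep^n)$ the bracket $u\br--$ satisfies the Jacobi identity, so it has an enveloping vertex algebra. The annihilators of $u$ and $u^2$ are $(u\ep^n)$ and $(\ep^n)$. Hence the divided bracket is defined over $S'=S[u]/(u\ep^n)$, where (V1)--(V3) hold and the Jacobiator is divisible by $\ep^n$. We may put $u=\hbar$, since $\hbar\ep^n=0$. The quantities in the statement have coefficients in $\ep^nS'\simeq\C$, so they can be computed at $u=0$. There the product is that of the symmetric algebra, and the claims are immediate.
\end{proof}

\subsection{The classical free orbifold}\label{ss:free}

Fix a nonzero finite dimensional space $E=\bigoplus_{\Delta\in\frac12\mathbb{Z}_{>0}}E_\Delta$. Let $\eta$ be a nondegenerate even form for which the $E_\Delta$ are mutually orthogonal, with $\eta(a,b)=(-1)^{2\Delta}\eta(b,a)$ on $E_\Delta$. Then $A=\Sym(\C[\pa]\otimes E)$ is a Poisson vertex algebra with
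\begin{equation}\label{eq:free}
 \br ab=\eta(a,b)\la^{2\Delta-1}\qquad(a\in E_\Delta,\ b\in E).
\end{equation}
Let $K$ be a reductive subgroup of the group of even weight-preserving isometries, and $P=A^K$.

\begin{dfn}
Fix $\hbar\in\ep R$. A \emph{deformation of $P$} is an $\hbar$-vertex algebra $V$ over $R$ whose weight spaces are free of finite rank, together with an isomorphism $V/\ep V\simeq P$.
\end{dfn}

\subsection{Derivations of the ring of invariants}

We call an $A$-module \emph{admissible} if it is graded by degree, free, and bounded below. In this subsection $\Hom$, $\Ext$ and $\Der$ are direct sums of their homogeneous parts. The next lemma is a version of Schlessinger's rigidity theorem \cite{Sch71}. To include odd variables we use polynomial functors, in the spirit of \cite{SS19}.

\begin{lem}\label{lem:hartogs}
Let $M$ be admissible. Every homogeneous symmetric Hochschild $2$-cocycle $P\otimes P\to M$ is a coboundary, and the sequence
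\begin{equation}\label{eq:der}
 0\to\fk\otimes M\to\Der(A,M)\to\Der(P,M)\to0
\end{equation}
is exact.
\end{lem}

\begin{proof}
Let $P_+\subset P$ be the augmentation ideal. Extend the reduced Harrison complex of $P$ with coefficients in $A$ to the complex of free $A$-modules
\[
 L:\quad\cdots\to A\otimes\Harr_2(P_+)\to A\otimes P_+\to\Omega^1_A\to A\otimes\fk^*\to0 .
\]
It suffices to show that $\Hom_A(L,M)$ is exact. This follows if $\Ext^\bullet_A(H,M)=0$ for every homology module $H$ of $L$.

Let $E'$ and $E''$ be the even and odd parts of $E$, both regarded as even spaces. Then $A$ is the value of $\Sym(E'\otimes U'\oplus E''\otimes U'')$ at $U'=\C[\pa]$, $U''=\Pi\C[\pa]$. In each degree, $A$, $P$, $L$ and $H$ are polynomial functors of $(U',U'')$.

Take first $U'$ and $U''$ even and finite dimensional, and let $v\in H$. Adjoin $\dim E'$ new basis vectors to $U'$ and $\dim E''$ to $U''$. Let $\delta\in P$ be the product of the squared determinants of the two new square matrices of variables. Then $\operatorname{Spec}A[\delta^{-1}]$ is the product of $GL(E')\times GL(E'')$ with a vector space, so it is a principal $K$-bundle over the smooth variety $\operatorname{Spec}P[\delta^{-1}]$. Harrison homology is Andr\'e--Quillen homology in characteristic zero, so $L[\delta^{-1}]$ is exact. Thus $\delta^kv=0$ for some $k\ge1$. Since $\delta$ and $v$ involve disjoint variables, the subfunctor generated by $\delta^k$ annihilates the subfunctor generated by $v$.

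This last statement persists when we evaluate on superspaces. So, for our $A$, the module $H$ is a countable increasing union of graded submodules, each annihilated by a nonzero subfunctor of $A$. By the Milnor sequence it suffices to treat one such submodule. Choose a nonzero homogeneous element $s_1$ of the subfunctor. Permuting basis vectors gives copies $s_2,s_3,\dots$ in mutually disjoint finite sets of variables. By change of rings, it suffices to prove that $\Ext^\bullet_A(A/(s_1,s_2,\dots),M)=0$.

Let $A_i$ be the subalgebra on the $i$-th set of variables. By the K\"unneth formula,
\[
 \Ext^\bullet_A\bigl(A/(s_1,\dots,s_r),M\bigr)=\bigotimes_{i=1}^r\Ext^\bullet_{A_i}(A_i/(s_i),A_i)\otimes M_r,
\]
where the degrees of $M_r$ are bounded below independently of $r$. Each $\Ext^j_{A_i}$ is bounded below independently of $i$. Also $\Ext^0_{A_i}$ is the annihilator of $s_i$, which lies in positive degrees. Hence $\Ext^j$ on the left lies in degrees $\ge r-c_j$, with $c_j$ independent of $r$. In each degree it vanishes for large $r$, and the Milnor sequence gives the claim.
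\end{proof}

Suppose that $M$ has an operator $\pa$ of degree $0$ compatible with that of $A$. Then $[\pa,-]$ is surjective on $\Der(A,M)$, since $[\pa,\sigma]=\sigma'$ can be solved recursively on the generators $\pa^ka$. By \eqref{eq:der} it is also surjective on $\Der(P,M)$. We write $\Der_\pa$ for its kernel.

\begin{cor}\label{cor:rigid}
\begin{enumerate}
\item $\Der_\pa(P,-)$ preserves short exact sequences of admissible differential modules.
\item Every first-order deformation of $P$ as a weight-graded commutative differential algebra is trivial.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Such a sequence splits over $A$, so $\Der(P,-)$ preserves it. Now apply the snake lemma to $[\pa,-]$.

(2) The weight spaces of $P$ are finite dimensional, so we may treat each homogeneous component separately. Lemma \ref{lem:hartogs} with $M=A$, followed by the projection $A\to P$, trivializes the deformation of the product. The deformation of $\pa$ is then a derivation of $P$. It has the form $[\pa,\sigma]$, so it is trivial too.
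\end{proof}

\subsection{Cochains}

We recall the complexes of \cite{BKV99,DK13}. Let $B\subset B'$ be Poisson vertex algebras. A \emph{basic $r$-cochain} is a skew-symmetric map $\gamma\colon B^{\otimes r}\to B'[\la_1,\dots,\la_r]$ which satisfies, in each argument,
\[
 \gamma_\la(\pa a)=-\la\gamma_\la(a),\qquad \gamma_\la(ab)=\gamma_{\la+\pa}(a)_\to b+\gamma_{\la+\pa}(b)_\to a .
\]
The arrow means that $\pa$ acts on the last factor. Basic cochains form a differential graded algebra under the shuffle product and the Chevalley--Eilenberg differential $d$. The operator $\pa+\sum\la_i$ is a derivation commuting with $d$, and it is injective for $r\ge1$. We denote it again by $\pa$.

\emph{Reduced cochains} are defined in the same way, with values in $B'[\la_1,\dots,\la_r]/(\pa+\sum\la_i)$. A reduced $1$-cochain is a derivation commuting with $\pa$. A reduced $2$-cochain $\nu$ is a skew-symmetric bracket with the Leibniz rule, and $d\nu$ is the variation of the Jacobiator in the direction $\nu$. We say that $\gamma$ has weight $w$ if $\gamma(a_1,\dots,a_r)$ has weight $w+\sum(\Delta_{a_i}-1)$. Thus weight-preserving derivations, brackets and Jacobiators have weight $1$.

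Let $\wt C$ and $C$ be the spans of the basic and of the reduced cochains of $P\subset A$ that are homogeneous in weight and in degree. Each element of $\Theta=\Hom(E,\C[\la])$ extends to a basic $1$-cochain on $A$, which we restrict to $P$. For $\xi\in\fk$, let $\mu_\xi$ be the basic $1$-cochain on $A$ with $\mu_\xi(a)=\xi a$ for $a\in E$. Its reduction is the derivation $\xi$, which vanishes on $P$. So there is a unique $\psi_\xi\in\wt C^1$, the Noether current of $\xi$, with
\begin{equation}\label{eq:noether}
 \pa\psi_\xi=\mu_\xi|_P .
\end{equation}

\begin{prop}\label{prop:cochains}
We have $\wt C=A\otimes\Lambda(\Theta\oplus\fk)$, where $\xi\in\fk$ stands for $\psi_\xi$. Moreover $C=\wt C/\pa\wt C$.
\end{prop}

\begin{proof}
Identify $A[\la]$ with the ring $\cD$ of differential operators. Right multiplication by $A$ and by $-\pa$ makes $\cD$ an admissible differential module, and $\wt C^1=\Der_\pa(P,\cD)$. The actions of $A$ and $\pa$ on $\wt C^1$ are by left multiplication. The snake lemma applied to \eqref{eq:der} gives
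\[
 0\to A\otimes\Theta\to\wt C^1\to\fk\otimes\cD/\cD\pa=\fk\otimes A\to0 .
\]
The formula $\pa\circ\hat\psi(a)=\mu_\xi(a)-\xi a$ defines a derivation $\hat\psi\colon A\to\cD$ extending $\psi_\xi$. It satisfies $\hat\psi(\pa a)+\hat\psi(a)\circ\pa=-\xi a$. Hence $\psi_\xi$ maps to $\xi\otimes1$, and $\wt C^1=A\otimes(\Theta\oplus\fk)$.

Let $N_r$ be defined like $\wt C^r$, but without skew-symmetry. Assume inductively that $N_{r-1}=A\otimes(\Theta\oplus\fk)^{\otimes(r-1)}$. This module is admissible, and its weights are bounded below. So a homogeneous $r$-cochain, viewed as a function of its last argument, takes values in polynomials $N_{r-1}[\la]=N_{r-1}\otimes_A\cD$. The preceding argument with this module gives $N_r=N_{r-1}\otimes(\Theta\oplus\fk)$. Next apply Corollary \ref{cor:rigid} (1) to
\[
 0\to N_{r-1}[\la]\xrightarrow{\ \pa+\la\ }N_{r-1}[\la]\to N_{r-1}\to0 .
\]
It shows that the reduced analogue of $N_r$ is $N_r/\pa N_r$. Taking skew-symmetric parts proves both claims.
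\end{proof}

In particular, each weight space of $C^r$ is finite dimensional. So every bracket on $P$ of weight $1$ belongs to $C^2$.

\section{The BRST construction}\label{s3}

In this section, we attach a deformation of $P$ to each anomaly-free deformation of $\fd^\circ$.

\subsection{The finite dimensional setting}

Let $\fg=\bigoplus_{\Delta\ge1}\bigoplus_{j=0}^{2\Delta-2}f^jE_\Delta$ be the $SL_2$-module whose highest weight vectors of spin $\Delta-1$ form $E_\Delta$. We give it the invariant form
\[
 (f^ia,f^jb)=(-1)^j\,\eta(a,b)\,\delta_{i+j,2\Delta-2}\qquad(a\in E_\Delta).
\]
Let $\fg_m$ be the eigenspace of $h/2$ with eigenvalue $m$, and put $\fn=\fg_{>0}$.

Let $\fd^\circ=\fk\oplus\fg\oplus\fk^*$ be the double extension \cite{MR85} of the abelian Lie algebra $\fg$. Thus $\fk$ acts naturally, $\fk^*$ is central in the ideal $\fr=\fg\oplus\fk^*$, and for $x,y\in\fg$ the bracket $[x,y]\in\fk^*$ is $\xi\mapsto(\xi x,y)$. The form of $\fd^\circ$ is the sum of the form of $\fg$ and the pairing of $\fk$ with $\fk^*$. The group $SL_2$ acts trivially on $\fk\oplus\fk^*$.

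\begin{dfn}
An \emph{anomaly-free datum} $\fd$ over $(S,\hbar)$ is a $K\times SL_2$-invariant quadratic Lie superalgebra structure on $S\otimes\fd^\circ$, such that $\ad\xi$ is the given action of $\xi$ and $(\xi,\zeta)=\hbar\kappa(\xi,\zeta)$ for all $\xi,\zeta\in\fk$.
\end{dfn}

Adding $\hbar\kappa$, pulled back along $\fd^\circ\to\fk$, to the form of $\fd^\circ$ gives such a datum. To deform it, consider the relative Chevalley--Eilenberg complex
\[
 \fC=\bigl(\Lambda(\fd^\circ/\fk)^*\bigr)^{K\times SL_2}\simeq(\Lambda\fr^*)^{K\times SL_2}.
\]
For a form $\chi$, define $\chi^\sharp$ by $(x_0,\chi^\sharp(x_1,\dots,x_r))=\chi(x_0,\dots,x_r)$. For $\phi\in\ep R\otimes\fC^3$, let $\fd_\phi$ be the datum just described, with $\phi^\sharp$ added to the bracket. The form is still invariant, and $\fk$ and $\fsl_2$ still act by derivations. Hence the Jacobiator of $\fd_\phi$ is $o(\phi)^\sharp$ for some $o(\phi)\in R\otimes\fC^4$.

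If $o(\phi)=0$, we call $\phi$ a \emph{solution} and $\fd_\phi$ an \emph{anomaly-free deformation}. Two of them are \emph{equivalent} if they are related by a $K\times SL_2$-equivariant isometry that fixes $\fk$ pointwise and is the identity modulo $\ep$.

Suppose that $o(\phi)\equiv\ep^no$ modulo $\ep^{n+1}$. Then $do=0$ by the Bianchi identity, and replacing $\phi$ by $\phi+\ep^n\chi$ replaces $o$ by $o-d\chi$.

\subsection{Cancellation of the anomaly}

Let $\fd$ be an anomaly-free datum. Let $\{x_i\}$ be a homogeneous basis of its subalgebra $\fa=\fk\oplus\fn$. Let $\cA$ be the enveloping $\hbar$-vertex algebra on the following generators: $J_x$ for $x\in\fd$, $\Phi_x$ for $x\in\fg_{1/2}$, the space $E_{1/2}$, and ghosts $b_{x_i},c^i$ of reversed parity. The nonzero brackets are \eqref{eq:free} on $E_{1/2}$ and
\[
 \br{J_x}{J_y}=J_{[x,y]}+\la(x,y)+(fx,y),\qquad\br{\Phi_x}{\Phi_y}=-(fx,y),\qquad\br{b_{x_i}}{c^j}=\delta_i^j .
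\]
If $hx=2mx$, then $J_x$ and $b_x$ have weight $1-m$, and the dual ghost has weight $m$. The $\Phi_x$ have weight $1/2$. We put $\Phi_x=0$ when $m\neq1/2$.

Put $I_x=J_x+\Phi_x$ for $x\in\fn$. For $\xi\in\fk$ put $I_\xi=J_\xi+j_\xi$, where $j_\xi$ is the quadratic current generating the action of $\xi$ on $\Phi$ and $E_{1/2}$. Define
\[
 q=\sum_ic^iI_{x_i}-\frac12\sum_{i,j}c^ic^jb_{[x_i,x_j]},\qquad Q=\br q-\big|_{\la=0}.
\]
Let $Q_\fn$ be the same operator with $\fn$ in place of $\fa$.

\begin{lem}
We have $Q^2=0$.
\end{lem}

\begin{proof}
We have $\br{I_x}{I_y}=I_{[x,y]}+\la\ell(x,y)$. Here $\ell$ vanishes if one argument lies in $\fn$, and
\[
 \ell(\xi,\zeta)=(\xi,\zeta)-\tfrac\hbar2\tr_{\fg_{1/2}\oplus E_{1/2}}(\xi\zeta).
\]
A BRST operator squares to zero when $\ell(x,y)=-\hbar\tr_\fa(\ad x\,\ad y)$ \cite{Fei84}. Both traces come from double contractions, that is, from wheels with two vertices. By the grading, the second trace also vanishes if one argument lies in $\fn$. For $\Delta\ge1$, the module $E_\Delta$ occurs $\lceil\Delta-1\rceil$ times in $\fn$. It occurs once in $\fg_{1/2}$ if $\Delta\notin\mathbb{Z}$, and otherwise not at all. So the condition is exactly $(\xi,\zeta)=\hbar\kappa(\xi,\zeta)$.
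\end{proof}

The \emph{relative complex} $\cB\subset\cA$ consists of the $K$-invariants that do not involve the undifferentiated ghosts $c^i$ of $\fk$. It is a subalgebra, since it is cut out of $\cA^K$ by the zero modes of the $b_\xi$. It is stable under $Q$, since the zero mode of $T_\xi:=Qb_\xi$ is the action of $\xi$. Superscripts on $\cB$ denote the ghost number. For a solution $\phi$ modulo $\ep^n$, we write $\cA_n$ and $\cB_n$ for these algebras over $R_n$.

\subsection{The special fibre}

The Poisson vertex algebras $\cA_1$ and $\cB_1$ belong to $\fd^\circ$ and do not depend on $\phi$.

\begin{prop}\label{prop:fibre}
There are a map of Poisson vertex algebras $i\colon P\to\cB_1^0$ and a $K$-equivariant map of differential algebras $p\colon\cA_1\to A$ such that
\[
 pi=\mathrm{id},\qquad Qi=0,\qquad pQ=0,\qquad p\br{i(a)}v=\br a{p(v)}\quad(a\in P,\ v\in\cA_1).
\]
The cohomology of $\cB_1$ is $i(P)$, in ghost number $0$.
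\end{prop}

\begin{proof}
Let $M$ be the $\C[\pa]$-span of the $J_x$ with $x\in\fg$, the $\Phi_x$, the space $E_{1/2}$ and the ghosts of $\fn$. Let $U\subset\cA_1$ be the subalgebra generated by $M$ and the $J_\alpha$ with $\alpha\in\fk^*$. The $J_\alpha$ are central in $U$. The quotient by them is $\Sym M$, with constant brackets.

\emph{Step 1: the linear complex.} Put $c_y=\sum_{x_i\in\fn}(x_i,y)c^i$. On $\Sym M$, the operator $Q_\fn$ is induced by
\[
 b_x\mapsto J_x+\Phi_x,\qquad J_y\mapsto\pa c_y-c_{fy},\qquad\Phi_y\mapsto c_{fy}.
\]
For $a\in E_\Delta$ with $\Delta\ge1$, put $w_a=\sum_{j=0}^{2\Delta-2}\pa^{2\Delta-2-j}J_{f^ja}$ (compare \cite[(2.18)]{FOT93}). For $a\in E_{1/2}$ put $w_a=a$. Telescoping gives $Q_\fn w_a=0$ and, for $\Delta\ge1$,
\[
 \br{w_a}{J_y}=(-1)^{2\Delta}\la^{2\Delta-1}(a,y).
\]
Hence the $w_a$ satisfy \eqref{eq:free}, and we identify $A$ with the subalgebra of $\Sym M$ that they generate.

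Let $M'$ be the $\C[\pa]$-span of the $J_y$ with $y\in e\fg$, the $\Phi_y$ and the ghosts of $\fn$. Then $M=\C[\pa]E\oplus M'$, and $M'$ commutes with $A$. The complex $M'$ is acyclic. Indeed, after cancelling the $b_x$ against their images, the remaining generators of ghost number $0$ are indexed by $e\fg\cap\fg_{\le1/2}$. The operator $f$ maps this space isomorphically onto $\fg_{<0}$, so the remaining differential is triangular and invertible.

\emph{Step 2: the map $i$.} Call $v\in U$ \emph{primary} if $\br{T_\xi}v=\xi v$ for all $\xi$. The listed generators of $M$ are primary, while
\[
 \br{T_\xi}{\pa^kJ_\alpha}=(\la+\pa)^kJ_{\xi\alpha}+\la^{k+1}\alpha(\xi).
\]
Let $\xi_l$ and $\xi^l$ be dual bases of $\fk$ and $\fk^*$. The covariant derivative $D=\pa-\sum_lJ_{\xi^l}\,\xi_l$ preserves primary elements. Replacing $\pa$ by $D$ gives an algebra map $i\colon\Sym M\to U$, and $U$ is a polynomial ring in the $\pa^kJ_\alpha$ over its image. The coefficient of $\la^{k+1}$ above shows that a primary element does not depend on its highest variables $\pa^kJ_\alpha$. So the image of $i$ is the set of all primary elements.

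The $K$-invariant primary elements form a Poisson vertex subalgebra, and $Q_\fn$ preserves primary elements. Since $i$ is a section of $U\to\Sym M$, it commutes with $Q_\fn$ and restricts to a map of Poisson vertex algebras on $P$.

\emph{Step 3: the map $p$.} The differential algebra $\cA_1$ is freely generated by the $w_a$, a basis of $M'$, the $J_\alpha$, the $T_\xi$ and the ghosts of $\fk$. Let $p$ send $w_a$ to $a$ and the other generators to $0$. The element $i(a)$ commutes with the $J_\alpha$, the $T_\xi$ and the ghosts of $\fk$. Modulo the $J_\alpha$, its brackets with $M$ are those of Step 1. This proves $p\br{i(a)}v=\br a{p(v)}$ on generators, and hence in general. Since $Qb_{x_i}\in\ker p$, we have $pQ=0$.

\emph{Step 4: the cohomology.} Divide $\cA_1$ by the ordinary ideal generated by the undifferentiated ghosts $c^i$ of $\fk$. The complex $\cB_1$ is the $K$-invariant part of the quotient. There $Q=Q_\fn$ on primary elements. The quotient is the polynomial algebra on $i(M)$ and on the pairs $(\pa^kb_\xi,Q\pa^kb_\xi)$ and $(\pa^kJ_\alpha,Q\pa^kJ_\alpha)$, because the $Q\pa^kJ_\alpha$ are triangular in the $\pa^{k+1}c^i$. Its cohomology is therefore $i(A)$. Now take $K$-invariants.
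\end{proof}

\subsection{The reduction}

The complex $\cB_n$ is free over $R_n$, and modulo $\ep$ its cohomology lies in ghost number $0$. By the homological perturbation lemma, $\cB_n$ is the direct sum of a contractible complex and the free module $V_n(\phi):=H^0(\cB_n)$. For a solution $\phi$ over $R$, we obtain a deformation of $P$ by putting, in each weight,
\[
 V(\fd_\phi)=\varprojlim V_n(\phi).
\]

To recognize it, we use the subcomplex of de Boer--Tjin \cite{BT94} and Kac--Wakimoto \cite{KW04}. For $x\in\fd_{\le0}$ put $\hat J_x=J_x+\sum_{x_i\in\fn}b_{[x,x_i]_{>0}}c^i$. These currents generate an affine algebra of $\fd_{\le0}$, and the Jacobi identity gives
\[
 Q_\fn\hat J_x=\sum_{x_i\in\fn}c^i\bigl(\Phi_{[x,x_i]}-\hat J_{[x,x_i]_{\le0}}\bigr)-c_{fx}+(\text{a linear combination of the }\pa c^i).
\]
So the $\hat J_x$, the $\Phi_y$ and the $c^i$ of $\fn$ generate a $Q_\fn$-subcomplex, whose weight spaces have finite rank. Filter it by the number of derivatives, and then by the number of factors. The leading differential is $\hat J_x\mapsto-c_{fx}$, $\Phi_y\mapsto c_{fy}$, which is onto the ghosts. Hence its cohomology $\cW(\fd)$ lies in ghost number $0$. This is the \emph{Drinfeld--Sokolov algebra} of $\fd$. If $\hbar$ is invertible, $\fd$ is simple and $\fsl_2$ acts by inner derivations, it is the W-algebra of \cite{KW04} at level $\hbar^{-1}(-,-)$.

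Adjoin $E_{1/2}$ and the ghosts of $\fk$ to this subcomplex, and let $\cB^-$ be the intersection with $\cB$.

\begin{prop}\label{prop:identify}
For $\fd=\fd_\phi$, the cohomology of $\cB^-$ is $V(\fd)$, in ghost number $0$. If $\hbar\ne0$, then
\[
 F\otimes V(\fd)\simeq H^{\infty/2}\bigl(\widehat\fk,K;\ \cW(F\otimes\fd)\otimes\cF(E_{1/2})\bigr).
\]
\end{prop}

\begin{proof}
Modulo $\ep$, passing from $\cB$ to $\cB^-$ amounts to removing the pairs $(b_x,J_x+\Phi_x)$, $x\in\fn$, from $M$ in the proof of Proposition \ref{prop:fibre}. So $\cB^-\to\cB$ is a quasi-isomorphism modulo every $\ep^n$. The weight spaces of $\cB^-$ have finite rank, which gives the first claim. The second follows by taking $Q_\fn$-cohomology first.
\end{proof}

\section{The classification of deformations}\label{s4}

We now prove Theorem 1. We first identify the obstruction complex of $P$ with $\fC$, and then compare the obstruction classes.

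\subsection{The obstruction complex}

By Proposition \ref{prop:fibre}, the formula $\rho(\gamma)=p\circ\gamma\circ i^{\otimes r}$ defines a map of differential graded algebras from the basic cochains of $\cA_1$ to $\wt C$. It commutes with $\pa$.

For $x\in\fd^\circ$, let $\vartheta_x$ be the basic $1$-cochain with $\vartheta_x(J_y)=(x,y)$ which vanishes on $\Phi$, $E_{1/2}$ and the ghosts. The $\vartheta_x$ generate a copy of the Chevalley--Eilenberg complex of $\fd^\circ$. For an $(r+1)$-form $\chi$ in this complex, let $s\chi$ be the basic $r$-cochain with
\[
 s\chi(J_{y_1},\dots,J_{y_r})=J_{\chi^\sharp(y_1,\dots,y_r)}
\]
which vanishes on the other generators. Then $s$ is an odd derivation with $s\vartheta_x=J_x$, and
\begin{equation}\label{eq:homotopy}
 ds\chi+sd\chi=\pa\chi-f\chi .
\end{equation}
Indeed, both sides are derivations in $\chi$. For $\chi=\vartheta_x$ we have $dJ_x(J_y)=J_{[y,x]}+\la(x,y)-(fx,y)$ and $sd\vartheta_x(J_y)=-J_{[y,x]}$.

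Let $\mathcal{X}$ be the weight $1$ part of $C^K$. By \eqref{eq:homotopy}, $\tau=\rho s$ defines a map $\fC^{r+1}\to\mathcal{X}^r$ with $d\tau=-\tau d$.

\begin{prop}\label{prop:shapiro}
For $r\ge1$, the map $\tau$ induces an isomorphism $H^{r+1}(\fC)\simeq H^r(\mathcal{X})$.
\end{prop}

\begin{proof}
We compute $\rho\vartheta_x$. It vanishes for $x\in\fk^*$, since $i(P)\subset U$. For $\xi\in\fk$, we have $\rho(dT_\xi)=0$, since $T_\xi$ commutes with $i(P)$. This equation reads $\pa\rho\vartheta_\xi=\mu_\xi|_P$, so $\rho\vartheta_\xi=\psi_\xi$ by \eqref{eq:noether}. For $x\in\fg$, the cochain $\rho\vartheta_x$ is the element
\[
 E_\Delta\ni a\longmapsto\sum_{j=0}^{2\Delta-2}(-\la)^{2\Delta-2-j}(x,f^ja)
\]
of $\Theta$. These elements span the maps that send each $E_\Delta$ to polynomials of order $\le2\Delta-2$ in $\la$. Since $\eta$ is nondegenerate, $d$ maps $\C[\pa]E$ isomorphically onto a complement of them in $\Theta$.

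By Proposition \ref{prop:cochains}, the complex $\wt C$ is therefore the tensor product of the de Rham complex of $A$ with the Chevalley--Eilenberg complex of $\fr$. Hence $H(\wt C^K)=H(\fr)^K$. This is Shapiro's lemma in our setting.

By \eqref{eq:homotopy}, $\pa$ acts on $H(\fr)^K$ as $f$, and the weight is the eigenvalue of $-h/2$. So $\pa$ maps weight $0$ onto weight $1$, with kernel $H(\fC)$. Consider the short exact sequence
\[
 0\to(\wt C^K)_{\mathrm{wt}\,0}/\C\xrightarrow{\ \pa\ }(\wt C^K)_{\mathrm{wt}\,1}\to\mathcal{X}\to0 .
\]
Its connecting map is thus an isomorphism $H^r(\mathcal{X})\to H^{r+1}(\fC)$. For closed $\chi\in\fC$ we have $ds\chi=\pa\chi$, so this map sends $\tau\chi$ to $\chi$.
\end{proof}

\subsection{The reduction at one more order}

Let $\phi$ be defined modulo $\ep^{n+1}$, with $n\geq1$ and $o(\phi)=\ep^no$. Lemma \ref{lem:envelope} gives an almost $\hbar$-vertex algebra $\cB_{n+1}$. If $o\ne0$, it need not carry a BRST differential. We show that it can be reduced all the same.

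\begin{lem}\label{lem:onestep}
There is an almost $\hbar$-vertex algebra $V'(\phi)$, free over $R_{n+1}$ and lifting $V_n(\phi)$, with the following properties.
\begin{enumerate}
\item Its Jacobiator is $\ep^n\tau o$.
\item $V'(\phi+\ep^n\chi)$ is obtained from $V'(\phi)$ by adding $\ep^n\tau\chi$ to the bracket.
\item If $o=0$, then $V'(\phi)=V_{n+1}(\phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z\subset\cB_{n+1}^0$ consist of the elements that are $Q$-closed modulo $\ep^n$ and lie in $i(P)$ modulo $\ep$. It is a subalgebra. Using the injections $\ep\colon\cB_n\to\cB_{n+1}$ and $\ep^n\colon\cB_1\to\cB_{n+1}$, put
\[
 Y=\ep\,Q\cB_n^{-1}+\ep^n(\cB_1^0\cap\ker p)\subset Z .
\]
The first summand is an ideal of $Z$, because $Q$ is a derivation of both operations on $\cB_n$. The second is an ideal by Proposition \ref{prop:fibre}. Put $V'(\phi)=Z/Y$.

Choose a decomposition $\cB_n^0=H\oplus B\oplus B'$ into free modules, where $B$ is the image of $Q$ and $H\oplus B$ is its kernel. We can arrange that $H$ reduces to $i(P)$ and $B\oplus B'$ reduces to $\cB^0_1\cap\ker p$. Lift this decomposition to $\cB_{n+1}^0$. Then
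\[
 Z=H\oplus\ep B\oplus\ep^nB',\qquad Y=\ep B\oplus\ep^nB' .
\]
So $V'(\phi)\simeq H$ is free and lifts $V_n(\phi)$.

The class of $\ep^nv$ in $V'(\phi)$ is $\ep^np(v)$. Moreover $Z$ and $Y$ depend only on $\phi$ modulo $\ep^n$. Thus (1) and (2) follow from Lemma \ref{lem:envelope}. If $o=0$, choose the lifted decomposition adapted to $Q$ on $\cB_{n+1}$. The subalgebra $Z\cap\ker Q=H\oplus\ep B$ then maps onto both $V'(\phi)$ and $V_{n+1}(\phi)$, with kernel $\ep B$ in each case.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $V$ be a deformation of $P$. Every solution $\phi$ modulo $\ep^n$, together with an isomorphism $V_n(\phi)\simeq V/\ep^nV$ lifting the identity of $P$, extends to a solution over $R$ and an isomorphism $V(\fd_\phi)\simeq V$. In particular, every deformation of $P$ is isomorphic to some $V(\fd_\phi)$.
\end{thm}

\begin{proof}
It is enough to extend by one order. Lift $\phi$ arbitrarily, and write $o(\phi)=\ep^no$ modulo $\ep^{n+1}$. The parts of positive weight of $V'(\phi)$ and $V/\ep^{n+1}V$ are free $R_{n+1}[\pa]$-modules. So the given isomorphism lifts to an isomorphism of $R_{n+1}[\pa]$-modules preserving the weight and the unit. The products then differ by some $\ep^n\mu$, and the brackets by some $\ep^n\nu$.

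Subtract the axioms of the two structures, and recall that $\hbar\ep^n=0$. By (V1) and (V2), $\mu$ is a first-order deformation of the commutative differential algebra $P$. By Corollary \ref{cor:rigid}, we can change the lifted isomorphism so that $\mu=0$. Then (V1) and (V3) say that $\nu\in\mathcal{X}^2$. Since $V$ satisfies the Jacobi identity, Lemma \ref{lem:onestep} (1) gives
\[
 \tau o+d\nu=0 .
\]
As $o$ is closed, Proposition \ref{prop:shapiro} with $r=3$ shows that $o=d\chi$. Replace $\phi$ by $\phi+\ep^n\chi$. Now $\phi$ is a solution modulo $\ep^{n+1}$, we still have $\mu=0$, and the new $\nu$ is closed.

Proposition \ref{prop:shapiro} with $r=2$ gives $\nu=\tau\chi'+d\sigma$, with $\chi'\in\fC^3$ closed and $\sigma\in\mathcal{X}^1$. Add $\ep^n\chi'$ to $\phi$, and use $\ep^n\sigma$ to correct the lifted isomorphism. By Lemma \ref{lem:onestep} (2) and (3), we obtain $V_{n+1}(\phi)\simeq V/\ep^{n+1}V$.
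\end{proof}

\begin{prop}\label{prop:unique}
The deformations $V(\fd_\phi)$ and $V(\fd_{\phi'})$ are isomorphic if and only if $\fd_\phi$ and $\fd_{\phi'}$ are equivalent.
\end{prop}

\begin{proof}
An equivalence induces an isomorphism, because the construction is natural. Conversely, let $\Psi$ be an isomorphism. Suppose that $\phi'\equiv\phi+\ep^n\chi$ modulo $\ep^{n+1}$, and that $\Psi$ is the identity modulo $\ep^n$. This holds for $n=1$.

By Lemma \ref{lem:onestep}, $\Psi\equiv1+\ep^n\sigma$ with $\sigma\in\mathcal{X}^1$ and $d\sigma=-\tau\chi$. Proposition \ref{prop:shapiro} with $r=2$ and $r=1$ gives $\beta\in\fC^2$, and $a\in P$ of weight $1$, such that $\chi=d\beta$ and $\sigma=\tau\beta+da$. The isometry $\exp(\ep^n\beta^\sharp)$ is an equivalence. Modulo $\ep^{n+1}$, it carries $\phi$ to $\phi'$ and induces $1+\ep^n\tau\beta$. The term $\ep^nda$ comes from an automorphism of $V(\fd_\phi)$, obtained by exponentiating $\ep^n$ times the zero mode of a lift of $-a$. After composing with these two maps, our assumption holds with $n+1$ in place of $n$. The product of the equivalences converges.
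\end{proof}

\section{Classical W-algebras and their quantizations}\label{s5}

In this section, we remove the auxiliary parameter $\ep$.

\subsection{Classical W-algebras}

Consider a weight-graded Poisson vertex structure $\cP$ on the differential algebra $P$. The cochains in $\Theta$ have degree $-1$, and the $\psi_\xi$ have degree $0$. So, by Proposition \ref{prop:cochains}, the bracket is a finite sum $\sum_{k\ge0}\br--_k$, whose $k$-th term has degree $k-2$. We call $\cP$ a \emph{nondegenerate classical W-algebra on $P$} if $\br--_0$ is \eqref{eq:free}, for a form $\eta$ as in \S\ref{ss:free}. Its \emph{Rees family} $\sum_k\ep^k\br--_k$ is then a deformation of $P$ with $\hbar=0$.

Let $\fd$ be an anomaly-free datum over $(\C,0)$, so that $\fk$ is isotropic. After choosing an invariant isotropic complement of $\fk^\perp$, we may assume that its form is that of $\fd^\circ$. Then $\fd$ is given by $\sum_{k=0}^3\phi_k\in\fC^3$, where $\phi_k$ has $k$ arguments in $\fk^*$. We put $\cP(\fd)=H^0(\cB^-)$.

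\begin{thm}\label{thm:classical}
Up to isomorphism, the nondegenerate classical W-algebras on $P$ are exactly the algebras $\cP(\fd)$.
\end{thm}

\begin{proof}
Give $\ep$ degree $-1$ and the generators of $M$ degree $1$. Give $J_\xi$ and $b_\xi$ degree $2$, and give $J_\alpha$ and the $c^i$ of $\fk$ degree $0$. The bracket of $\cA$ has degree $-2$ exactly when $\phi=\sum_k\ep^{k+1}\phi_k$, and such a $\phi$ is a solution exactly when $\sum_k\phi_k$ defines a datum.

A Rees family is homogeneous, so all choices in the proof of Theorem \ref{thm:main} can be made homogeneous. The resulting solution and isomorphism are polynomial in $\ep$. In each weight, $\cB^-$ is then a finite complex of graded free $\C[\ep]$-modules. It splits, by Proposition \ref{prop:identify}, so we may put $\ep=1$.

Conversely, a datum gives a homogeneous deformation of $P$. By repeated use of Corollary \ref{cor:rigid}, its underlying differential algebra is constant. It is therefore a Rees family.
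\end{proof}

\subsection{Quantizations}

A \emph{quantization} of $\cP$ is an $\hbar$-vertex algebra over $\C[[\hbar]]$ whose weight spaces are free of finite rank and which reduces to $\cP$. We assume no compatibility with the degree.

\begin{lem}\label{lem:rescale}
Let $V$ be a quantization of a nondegenerate classical W-algebra $\cP$ on $P$, and let $m\ge1$. Put $\hbar=\ep^N$ with $N$ large. Then $F\otimes V$ contains an $R$-lattice $\Lambda$ which, with the bracket $\ep^2\br--$, is a deformation of $P$ with parameter $\ep^{N-2}$. It agrees with the Rees family of $\cP$ modulo $\ep^m$.
\end{lem}

\begin{proof}
We first bound the degrees of a presentation of $P$, following \cite{Sno14}. As polynomial functors, the Schur constituents of $P$ have at most $\dim E$ rows. The minimal generators form a quotient of $P_+$. By the Koszul complex, the minimal relations form a subquotient of $P_+\otimes P$. Both are therefore detected on even spaces $U',U''$ of dimension $2\dim E$, where Hilbert's finiteness theorem applies. So $P$ has generators and relations in degrees at most some $t\ge1$.

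Take $N\ge m+2t$. For $a\in P$ of degree $d\le t$, choose lifts $\tilde a\in V$ compatible with $\pa$ and the weight. Let $\Lambda$ be the span of the iterated products of the $\ep^{-d}\tilde a$. It contains $V$ and has finite rank in each weight. For generators of degrees $d$ and $d'$,
\[
 \ep^2\br{\ep^{-d}\tilde a}{\ep^{-d'}\tilde b}\in\sum_k\ep^k\,\ep^{-(d+d'+k-2)}\wt{\br ab_k}+\ep^{N-2t}\Lambda[\la],
\]
where each $\br ab_k$ is lifted as a homogeneous polynomial in the generators. So this bracket lies in $\Lambda[\la]$. By (V1), (V3) and induction on the total weight, $\Lambda$ is closed under the new bracket.

Modulo $\ep^m$, the product of $\Lambda$ is commutative and associative by (V2), and the generators satisfy the relations of $P$. We get a surjection $R_m\otimes P\to\Lambda/\ep^m\Lambda$, which is bijective since the ranks agree. The displayed formula identifies the bracket.
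\end{proof}

Combining Lemma \ref{lem:rescale}, Theorem \ref{thm:main} and Proposition \ref{prop:identify} gives the classification.

\begin{thm}\label{thm:quantum}
Let $V$ be a quantization of a nondegenerate classical W-algebra on $P$. For large $N$ there is an anomaly-free datum $\fd'$ over $(F,\ep^{N-2})$, where $\ep=\hbar^{1/N}$, and an isomorphism of vertex algebras
\[
 F\otimes V\simeq H^{\infty/2}\bigl(\widehat\fk,K;\ \cW(\fd')\otimes\cF(E_{1/2})\bigr).
\]
If $K$ is finite, the right hand side is $(\cW(\fd')\otimes\cF(E_{1/2}))^K$.
\end{thm}

\subsection{The anomaly criterion}

\begin{thm}\label{thm:anomaly}
Let $\fd$ be a datum over $(\C,0)$ which is a semisimple Lie algebra. Then $\cP(\fd)$ has a quantization if and only if $\kappa$ is the restriction of an invariant symmetric form on $\fd$.
\end{thm}

\begin{proof}
Suppose that $\kappa$ extends to $\tilde\kappa$. By averaging, we may take $\tilde\kappa$ invariant under $K\times SL_2$. Adding $\hbar\tilde\kappa$ to the form of $\fd$ gives an anomaly-free datum over $\C[[\hbar]]$. Modulo $\hbar$, its complex $\cB^-$ has cohomology only in ghost number $0$, by the proof of Theorem \ref{thm:classical}. So $H^0(\cB^-)$ is a quantization.

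Conversely, given a quantization, apply Lemma \ref{lem:rescale} with $m=5$. Theorem \ref{thm:main} gives a solution $\phi\equiv\sum_k\ep^{k+1}\phi_k$ modulo $\ep^5$, with parameter $\ep^{N-2}$. The lattice
\[
 R\fk\oplus\ep^{-1}R\fg\oplus\ep^{-2}R\fk^*\subset F\otimes\fd_\phi
\]
is a Lie subalgebra which reduces to $\fd$ modulo $\ep$. Since $\fd$ is semisimple, this lattice is isomorphic to $R\otimes\fd$. So the form of $F\otimes\fd_\phi$ is a linear combination of the Killing forms of its simple ideals.

The restriction of such a Killing form to $\fk$ depends only on the ideal as a representation of the identity component of $K$. These representations do not deform. Hence $\ep^{N-2}\kappa$ lies in the $F$-span of the restrictions of the invariant forms of $\fd$, and so $\kappa$ lies in their $\C$-span.
\end{proof}

\begin{example}
Let $\fd=\fsl_3\oplus\fsl_3$, with opposite forms on the two summands and trivial $SL_2$-action. Embed the Levi subgroup $K=GL_2\subset PGL_3$ diagonally. Then $E=E_1=\fk^\perp/\fk$ has dimension $8$, and $\kappa$ is minus the Killing form of $\mathfrak{gl}_2$, which is nonzero and degenerate. Every invariant form on $\fd$ restricts to a multiple of a nondegenerate form. So $\cP(\fd)$ has no quantization, whether constructed by BRST methods or otherwise.
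\end{example}

\begin{example}
Let $E=E_{1/2}$, and let $K$ be connected and simple. Then $\fC^3$ is one dimensional and $\fC^4=0$. For $\phi\ne0$, the algebra $\fd_\phi$ becomes $\fk\oplus\fk$ over a quadratic extension of $F$, with $\fk$ diagonal. So every nontrivial deformation of $P$ with $\hbar\neq0$ is a diagonal coset, in the BRST form of \cite{KS90}. The case $E=\C^2$, $K=SL_2$ is the $\cW(2,4,6)$-algebra of \cite[\S\S1--2]{BFH94}.
\end{example}

\begin{example}
Let $A$ be the classical limit of $r$ pairs of charged free fermions, and $K=(\C^\times)^r$. Then $\fC=\Lambda\fk$ and $\kappa$ is nondegenerate. For $\hbar=0$, every $\phi$ is a solution. For $\hbar\ne0$ we have $F\otimes\fd_\phi=\fk\oplus\fk^\perp$, and $\phi$ must define a quadratic Lie algebra of dimension $r$. This agrees with the boson--fermion correspondence, under which the quantum orbifold is the Heisenberg algebra of rank $r$. Here the Jacobi identity is imposed by the anomaly alone.
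\end{example}

\section{Future directions}

We end with two questions that the note leaves open.
\begin{enumerate}[label=(\roman*)]
\item Our families are assumed to have a classical limit. We do not know whether every flat deformation of the quantum orbifold $\cF(E)^K$ acquires the limit $P$ after a rescaling. If so, Theorem \ref{thm:main} describes all of them.
\item Hamiltonian reduction by non-reductive groups also produces non-freely generated W-algebras \cite{BFH94}. It would be interesting to know for which of these rings of invariants Lemma \ref{lem:hartogs} remains true.
\end{enumerate}

\end{document}
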